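\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\vec{t}}

\title{Isoradial immersions from turning tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Flat isoradial immersions and minimal immersions were introduced by Boutillier, Cimasoni and de~Tili\`ere, who stated a classification theorem for each notion. We give short proofs of both classifications, the first of which needs a correction. The main step solves the flatness equations explicitly in terms of the curvature of the train-tracks. It shows that a planar graph has a flat isoradial immersion exactly when all its closed train-tracks have rotation number zero, and that every choice of train-track angles then gives one, unique up to equivalence. This contains the known result for graphs without closed train-tracks, whose claimed converse fails for a figure eight. The theorem on minimal immersions is proved as stated, by averaging perfect matchings.
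\end{abstract}

\section{Introduction}

A planar graph~$\Gs$ is \emph{isoradially embedded} when its edges are diagonals of rhombi of unit side that fit together without overlap, the other diagonals forming the dual graph. If~$\theta_e$ is the angle of the rhombus of~$e$ at the endpoints of~$e$, then
\begin{equation}\label{eq:flat}
\sum_{e\sim v}\theta_e=2\pi
\qquad\text{and}\qquad
\sum_{e\sim f}(\pi-\theta_e)=2\pi
\end{equation}
at each inner vertex~$v$ and inner face~$f$, incidences being counted with multiplicity. Such embeddings come from discrete complex analysis~\cite{Duffin,Mercat} and from the dimer model~\cite{Kenyon}. Kenyon and Schlenker~\cite{KS} showed that their existence is decided by the \emph{train-tracks}, the curves that run through the rhombi from each side to the opposite one.

Boutillier, Cimasoni and de~Tili\`ere~\cite{BCdT} removed the constraint~$0<\theta_e<\pi$. Let~$Z_\Gs$ be the set of maps~$\alpha$ giving an angle in~$\RR/2\pi\ZZ$ to each oriented train-track, so that reversal adds~$\pi$. A \emph{flat isoradial immersion} consists of some~$\alpha\in Z_\Gs$ and a real solution of~\eqref{eq:flat} in which~$\theta_e$ is congruent to the difference of the angles of the two train-tracks crossing~$e$. For a bipartite graph, it is a \emph{minimal immersion} if~$0<\theta_e<2\pi$ for all~$e$. There are two main theorems in~\cite{BCdT}, and we treat both. The first is~\cite[Theorem~1]{BCdT}, in its precise form from~\cite[Section~4.1]{BCdT}.

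\begin{thm}\label{thm:1}
A bipartite planar graph~$\Gs$ without unbounded faces has a minimal immersion exactly when its train-tracks form no self-intersection and no parallel bigon. Whether or not this holds, its minimal immersions are parametrized by the set~$Y_\Gs\subset Z_\Gs$ of Definition~\ref{def:Y}.
\end{thm}

The second, \cite[Theorem~2]{BCdT}, makes two assertions. If no train-track is a closed loop, then the flat isoradial immersions up to equivalence are parametrized by~$Z_\Gs$. If some train-track is a closed loop, then there are none. \emph{The latter assertion is false}: Example~\ref{ex:eight} gives a counterexample, obtained by adding three edges to the square lattice. We prove the following sharp statement, which contains the former assertion in full and tells exactly when the latter holds.

\begin{thm}\label{thm:2}
A planar graph~$\Gs$ has a flat isoradial immersion exactly when each of its closed train-tracks has rotation number zero. In that case, and in particular if no train-track is closed, the equivalence classes of flat isoradial immersions are parametrized by~$Z_\Gs$.
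\end{thm}

The idea is to draw the train-tracks as smooth curves crossing at right angles. Let~$\psi$ be a primitive of the curvature along each of them, and let~$\psi(e_1),\psi(e_2)$ be its two values at the crossing on~$e$. Then the solutions of~\eqref{eq:flat} are precisely the families
\begin{equation}\label{eq:psi}
\theta_e=\frac{\pi}{2}+\psi(e_1)-\psi(e_2),
\end{equation}
and Theorem~\ref{thm:2} can be read off this formula. By comparison, the argument of~\cite{BCdT} identifies the cycle space of the train-tracks with that of an auxiliary graph, builds a special basis, eliminates variables along closed curves, and follows solutions through the three Reidemeister moves. None of these steps is needed here. For Theorem~\ref{thm:1}, a telescoping sum replaces the cyclic order of the train-tracks at infinity and its comparison with the local orders. Besides elementary plane topology, the only result we use is Hopf's theorem of turning tangents.

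Several ingredients have a history. Lifting the tangent direction of a curve to~$\RR$, with the rotation number as obstruction, is the simplest case of a grading in the sense of~\cite{Seidel}. Alternating vectors along train-tracks are familiar solutions of the homogeneous version of~\eqref{eq:flat} on the torus~\cite{Gulotta,HHJ}, and Shank's theorem on left-right paths~\cite{Shank} is an analogue modulo~$2$ of the uniqueness statement. On the torus, the existence criterion of Theorem~\ref{thm:1} appears in~\cite{Bocklandt}, and positive solutions are written as combinations of perfect matchings in~\cite{BZ}. The matchings that we average come from the \emph{downstream wedges} of Muller and Speyer~\cite[Section~5]{MS}, see also~\cite{CKP}. Lemma~\ref{lem:wedge} adapts their counts from the disc to the plane, and we prove it directly. Finally, two short steps follow~\cite{BCdT}: excluding bigons by a Gauss--Bonnet identity, and rewriting flatness as membership in~$Y_\Gs$. The complements in~\cite{BCdT} on globally monotone angle maps and on the dimer model are not revisited.

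The text is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:comb} fixes the notation, establishes~\eqref{eq:psi}, and studies wedges.
\item Section~\ref{sec:flat} proves Theorem~\ref{thm:2} and gives the counterexample. It does not use wedges.
\item Section~\ref{sec:min} proves Theorem~\ref{thm:1}.
\end{itemize}

\section{Train-tracks and their curvature}\label{sec:comb}

\subsection{General definitions}

Let~$\Gs=(\Vs,\Es)$ be a graph embedded in the plane. The embedding is locally finite, meaning that a compact set meets finitely many vertices and edges, and each bounded face is a disc. Loops, multiple edges, vertices of degree~$1$ and unbounded faces are allowed, as in~\cite{BCdT}. A face is \emph{inner} if it is bounded, and a vertex is \emph{inner} if all the faces around it are.

The \emph{graph of train-tracks}~$\Gamma$ is the medial graph of~$\Gs$, without the edges that lie in unbounded faces. Thus~$\Gamma$ has a vertex, called a \emph{crossing} and also written~$e$, in the middle of each~$e\in\Es$. It has an edge, called an \emph{arc}, cutting across each corner of each inner face. We call the bounded faces of~$\Gamma$ \emph{regions}. They are discs, one for each inner vertex and one for each inner face of~$\Gs$.

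Look at an edge~$e$ so that it is horizontal, as in Figure~\ref{fig} (left). Two short \emph{strands} pass through the crossing: $e_1$ between south-west and north-east, and~$e_2$ between south-east and north-west. The west and east quadrants are called \emph{primal}, the north and south ones \emph{dual}. These names are unaffected by a half-turn of the picture. The corners of the region of a vertex are primal quadrants, and those of the region of a face are dual quadrants.

The arcs join the strands end to end into curves, the \emph{train-tracks}, whose set is denoted by~$\T$. Each is either a finite or infinite path or a \emph{closed loop}, and may cross itself.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[thick] (-2,0)--(2,0);
\fill (-2,0) circle (2pt) (2,0) circle (2pt);
\draw[->] (-1.1,-1.1)--(1.1,1.1) node[right] {$e_1$};
\draw[->] (1.1,-1.1)--(-1.1,1.1) node[left] {$e_2$};
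\node at (0,0.85) {\small dual};
\node at (0,-0.85) {\small dual};
\node at (-1.3,0.27) {\small primal};
\node at (1.3,0.27) {\small primal};
\begin{scope}[shift={(5,-1.4)}]
\draw[thick] (0,0) rectangle (2.8,2.8);
\draw[thick] (0,0) to[bend right=25] (1.4,1.4);
\draw[thick] (0,0) to[bend left=25] (1.4,1.4);
\draw[thick] (1.4,1.4)--(2.15,2.15);
\foreach \x/\y in {0/0,2.8/0,0/2.8,2.8/2.8,1.4/1.4,2.15/2.15}
  \fill (\x,\y) circle (2pt);
\node[left] at (0,0) {$w$};
\node[below right] at (1.4,1.4) {$u$};
\node[right] at (2.15,2.15) {$v$};
\node at (1.1,0.42) {$a$};
\node at (0.42,1.1) {$b$};
\node at (1.62,1.95) {$e$};
\node at (0.6,2.25) {$f$};
\end{scope}
\end{tikzpicture}
\caption{Left: the strands and quadrants at a crossing. Right: the modified face of the square lattice in Example~\ref{ex:eight}.}
\label{fig}
\end{figure}

At a crossing, a non-backtracking path in~$\Gamma$ either goes straight or \emph{turns around} a quadrant, the one between its incoming and outgoing arcs. The following rule is immediate from the definition of~$e_1$ and~$e_2$.
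\begin{itemize}
\item[$(*)$] A left turn leads from~$e_1$ to~$e_2$ if the quadrant is primal, and from~$e_2$ to~$e_1$ if it is dual. Right turns do the opposite.
\end{itemize}
In particular, an arc followed counterclockwise around its vertex of~$\Gs$ leads from a strand of index~$2$ to one of index~$1$. Hence the indices alternate along every train-track.

After an orientation-preserving homeomorphism of the plane, we may assume that the train-tracks are smooth regular curves, and that~$e_1,e_2$ are perpendicular segments for each~$e$. For an oriented arc~$a$, let~$\kappa(a)\in\RR$ be its total signed curvature, that is, the angle through which its tangent turns. Reversing~$a$ changes the sign of~$\kappa(a)$. The \emph{rotation number} of an oriented closed loop is the sum of~$\kappa(a)/2\pi$ over its arcs.

We use the \emph{theorem of turning tangents}~\cite{Hopf}: along a piecewise smooth simple closed curve without cusps, run counterclockwise, the total curvature and the exterior angles add up to~$2\pi$.

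\subsection{Cycles and potentials}

Given~$\theta\in\RR^\Es$ and a quadrant~$q$ at~$e$, put~$\theta(q)=\theta_e$ if~$q$ is primal and~$\theta(q)=\pi-\theta_e$ if~$q$ is dual. We call~$\theta$ \emph{flat} if it satisfies~\eqref{eq:flat}, that is, if the numbers~$\theta(q)$ add up to~$2\pi$ over the corners of each region.

A \emph{potential} is a real function~$\psi$ on the strands such that~$\psi(s')-\psi(s)=\kappa(a)$ whenever an oriented arc~$a$ leads from~$s$ to~$s'$.

\begin{prop}\label{prop:psi}
A family~$\theta\in\RR^\Es$ is flat if and only if it is given by~\eqref{eq:psi} for some potential~$\psi$. In that case, every counterclockwise simple cycle of~$\Gamma$ satisfies
\begin{equation}\label{eq:GB}
\sum_q\varepsilon_q\,\theta(q)=2\pi,
\end{equation}
where~$q$ ranges over the quadrants around which the cycle turns, with~$\varepsilon_q=1$ for a left turn and~$\varepsilon_q=-1$ for a right turn.
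\end{prop}

\begin{proof}
Let~$\widehat\Gamma$ be the graph whose vertices are the strands, and whose edges are the arcs together with one \emph{rung}~$e_1e_2$ for each~$e\in\Es$. Define an antisymmetric function~$\omega$ on its oriented edges by
\[
\omega(a)=\kappa(a)\quad\text{on arcs},\qquad
\omega(e_1\to e_2)=\frac{\pi}{2}-\theta_e\quad\text{on rungs}.
\]
A potential satisfying~\eqref{eq:psi} is the same thing as a primitive of~$\omega$. One exists if and only if~$\omega$ sums to zero along every cycle.

The rungs are pairwise disjoint, and contracting them gives~$\Gamma$. This identifies the cycle spaces of the two graphs: a cycle of~$\Gamma$ is lifted by inserting a rung at each turn. By~$(*)$, the rung inserted at a turn around~$q$ contributes~$\varepsilon_q(\frac{\pi}{2}-\theta(q))$ to the sum of~$\omega$. So if~$c$ is a simple cycle or the boundary of a region, run counterclockwise, the theorem of turning tangents gives
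\begin{equation}\label{eq:period}
\omega(c)=\sum_{a\in c}\kappa(a)+\sum_q\varepsilon_q\frac{\pi}{2}-\sum_q\varepsilon_q\,\theta(q)
=2\pi-\sum_q\varepsilon_q\,\theta(q).
\end{equation}
(The boundary of a region uses no arc twice, since an arc has a primal side and a dual side. It may visit a crossing twice, but rounding its corners makes it simple without changing its total turning.)

The boundary of a region turns left at every corner. By~\eqref{eq:period}, $\theta$ is therefore flat if and only if~$\omega$ vanishes on all these boundaries. They generate the cycle space, because a counterclockwise simple cycle is the sum of the boundaries of the finitely many regions inside it. This proves the first claim, and~\eqref{eq:GB} is~\eqref{eq:period} with~$\omega(c)=0$.
\end{proof}

\subsection{Wedges in minimal bipartite graphs}\label{sub:wedge}

In this subsection, $\Gs$ is bipartite and has no unbounded faces. Then~$\Gamma$ is~$4$-regular, and the regions tile the plane. Give the train-tracks their \emph{consistent} orientation, with white vertices on the left and black ones on the right. When the white end of~$e$ lies to the west, both strands point northwards. We then call the north quadrant \emph{outgoing} and the south quadrant \emph{incoming}. As colours alternate around a face, so do outgoing and incoming corners.

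A \emph{parallel bigon} is a pair of segments of two distinct train-tracks, both directed from a crossing~$x$ to a crossing~$y\neq x$. The graph~$\Gs$ is \emph{minimal} if its train-tracks form no self-intersection and no parallel bigon.

Suppose that~$\Gs$ is minimal. A closed loop would be simple, so another train-track crossing it would have to cross it again, creating a parallel bigon. Hence all train-tracks are infinite in both directions. For a strand~$s$, let~$\rho(s)$ be the ray formed by the arcs that follow~$s$ on its train-track.

By minimality, the rays~$\rho(e_1)$ and~$\rho(e_2)$ are simple and meet only at~$e$. Their union goes to infinity at both ends. By the Jordan curve theorem on the sphere, it cuts the plane into two unbounded parts, and each part contains infinitely many regions. One part, the \emph{wedge} of~$e$, contains the outgoing quadrant at~$e$. The other contains the remaining three quadrants. For a region~$X$, put~$w_e(X)=1$ if~$X$ lies in the wedge of~$e$, and~$w_e(X)=0$ otherwise.

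\begin{lem}\label{lem:wedge}
Let~$\Gs$ be minimal and let~$X$ be a region. The family~$\theta^X_e=2\pi\,w_e(X)$ satisfies the flatness equation of every region~$R\neq X$.
\end{lem}

\begin{proof}
For a function~$h$ on regions, let~$\partial h$ assign to each oriented arc the value of~$h$ on its left minus the value on its right. If~$\partial h=0$, then~$h$ is constant. Viewing rays as formal sums of oriented arcs, we have
\[
\partial w_e=\rho(e_1)-\rho(e_2),
\]
while~$\partial\one_R$ is the counterclockwise boundary of~$R$. An arc traversed from~$s$ to~$s'$, with or against its train-track, equals~$\rho(s)-\rho(s')$. Add these expressions along the boundary of~$R$ and group the terms by corner. By~$(*)$, a corner at~$e$ contributes~$-\partial w_e$ if it is primal and~$\partial w_e$ if it is dual. Consequently, the function
\[
\sum_{e\sim v}w_e+\one_R\qquad\text{or}\qquad\sum_{e\sim f}w_e-\one_R
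\]
is constant, according to whether~$R$ is the region of a vertex~$v$ or of a face~$f$.

Evaluate it at~$R$. A corner at~$e$ has~$w_e(R)=1$ exactly when it is outgoing. So the constant is~$1$ for a vertex, and~$m-1$ for a face of degree~$2m$. Evaluating at~$X$ now gives
\[
\sum_{e\sim v}\theta^X_e=2\pi,\qquad\text{respectively}\qquad
\sum_{e\sim f}(\pi-\theta^X_e)=2m\pi-2\pi(m-1)=2\pi.\qedhere
\]
\end{proof}

\section{Flat isoradial immersions}\label{sec:flat}

We return to an arbitrary planar graph~$\Gs$. The definitions below are those of~\cite[Sections~3.1 and~3.2]{BCdT}, where our~$\theta_e$ is written~$\tilde\theta_e$.

\subsection{Definitions}

For an edge~$e$, let~$t_1,t_2$ be the train-tracks containing~$e_1,e_2$. Write~$\tr_1,\tr_2$ for them when they are oriented so that these two strands point northwards. For~$\alpha\in Z_\Gs$, put
\[
\delta_e(\alpha)=\alpha(\tr_2)-\alpha(\tr_1)\in\RR/2\pi\ZZ.
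\]
A half-turn of the picture reverses both orientations and leaves this difference unchanged.

Write~$\langle x\rangle\in[0,2\pi)$ for the representative of~$x\in\RR/2\pi\ZZ$. An \emph{isoradial immersion} is specified by~$\alpha\in Z_\Gs$ and~$k\in\ZZ^\Es$, and its \emph{rhombus angles} are~$\theta_e=\langle\delta_e(\alpha)\rangle+2\pi k_e$. We record it as a pair~$(\alpha,\theta)$ with~$\theta_e\equiv\delta_e(\alpha)$ modulo~$2\pi$ for all~$e$. It is \emph{flat} if~$\theta$ is.

A \emph{shift} along a train-track adds~$+1$ and~$-1$ in turn to the integers~$k_e$ met along it. Two flat immersions with the same~$\alpha$ are \emph{equivalent} if they differ by shifts, finitely many along each train-track. Since the indices of the strands alternate, $(\alpha,\theta)$ and~$(\alpha,\theta')$ are equivalent exactly when some map~$n\colon\T\to\ZZ$ satisfies
\begin{equation}\label{eq:shift}
\theta'_e-\theta_e=2\pi\bigl(n(t_1)-n(t_2)\bigr)\qquad\text{for all }e\in\Es.
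\end{equation}

\subsection{Statement of the result}

Here is the precise form of Theorem~\ref{thm:2}.

\begin{thm}\label{thm:main}
For a planar graph~$\Gs$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Gs$ has a flat isoradial immersion.
\item[(ii)] Every closed train-track of~$\Gs$ has rotation number zero.
\item[(iii)] For every~$\alpha\in Z_\Gs$ there is a flat isoradial immersion~$(\alpha,\theta)$, unique up to equivalence.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

A potential is obtained by summing~$\kappa$ along each train-track separately. So potentials exist if and only if~(ii) holds, and they are then determined up to one free additive constant per train-track. By Proposition~\ref{prop:psi}, (i) implies~(ii). Also, (iii) implies~(i) because~$Z_\Gs$ is not empty. It remains to deduce~(iii) from~(ii).

\medskip
\noindent\textbf{Existence.}
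Let~$\psi$ be a potential. Along an oriented train-track~$\tr$, let~$\varphi(s)\in\RR/2\pi\ZZ$ be the direction of the tangent on the strand~$s$. Both~$\varphi$ and~$\psi$ increase by~$\kappa(a)$ along an arc~$a$, so
\[
\alpha_\psi(\tr\,)=\varphi(s)-\psi(s)\in\RR/2\pi\ZZ
\]
does not depend on~$s$. Reversing~$\tr$ adds~$\pi$ to~$\varphi$, hence~$\alpha_\psi\in Z_\Gs$. When~$e_1$ and~$e_2$ point northwards we have~$\varphi(e_2)-\varphi(e_1)=\frac{\pi}{2}$, and therefore
\begin{equation}\label{eq:lift}
\delta_e(\alpha_\psi)\equiv\frac{\pi}{2}+\psi(e_1)-\psi(e_2)\pmod{2\pi}.
\end{equation}
Given~$\alpha\in Z_\Gs$, choose the additive constants so that~$\alpha_\psi=\alpha$, and define~$\theta$ by~\eqref{eq:psi}. Then~$(\alpha,\theta)$ is an isoradial immersion by~\eqref{eq:lift}, and it is flat by Proposition~\ref{prop:psi}.

\medskip
\noindent\textbf{Uniqueness.}
Let~$(\alpha,\theta')$ be another flat immersion. By Proposition~\ref{prop:psi}, $\theta'$ comes from a potential, necessarily of the form~$\psi+c$ with~$c\colon\T\to\RR$. For every edge~$e$,
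\[
c(t_1)-c(t_2)=\theta'_e-\theta_e\in2\pi\ZZ.
\]
Thus~$c$ is constant modulo~$2\pi$ on each connected component of~$\Gamma$. Subtracting a suitable real constant on each component leaves these differences unchanged, and makes~$n=c/2\pi$ integer-valued. This is~\eqref{eq:shift}.\qed

\subsection{Examples with closed loops}

A simple closed loop has rotation number~$\pm1$, so it forbids flat immersions. A figure eight does not. The following example can be checked without Theorem~\ref{thm:main}.

\begin{exm}\label{ex:eight}
Start from the square lattice with its standard isoradial embedding, where all rhombus angles equal~$\frac{\pi}{2}$. Fix a face~$f$ and a vertex~$w$ of~$f$. Inside~$f$, add a vertex~$u$ joined to~$w$ by two edges~$a,b$, in counterclockwise order around~$w$. Outside the digon so created, add a vertex~$v$ joined to~$u$ by an edge~$e$. See Figure~\ref{fig} (right).

The train-track~$t$ that used to cut the corner of~$f$ at~$w$ now crosses~$a$ and~$b$, and then resumes its course. There is one new train-track~$\ell$, a closed loop that crosses~$a,b,e,e$ in this cyclic order. Orient~$t$ and~$\ell$ counterclockwise around~$w$, keep the angles of the old train-tracks, and put~$\alpha(\vec\ell\,)=\alpha(\tr\,)+\frac{\pi}{2}$. Then~$\delta_a=\frac{\pi}{2}$, $\delta_b=-\frac{\pi}{2}$ and~$\delta_e=0$. So we may keep the rhombus angle~$\frac{\pi}{2}$ on the old edges and take
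\[
\theta_a=\frac{\pi}{2},\qquad\theta_b=-\frac{\pi}{2},\qquad\theta_e=2\pi.
\]
The total angle is~$\theta_e=2\pi$ at~$v$, $\theta_a+\theta_b+\theta_e=2\pi$ at~$u$, and~$(\pi-\theta_a)+(\pi-\theta_b)=2\pi$ in the digon. At~$w$ it has changed by~$\theta_a+\theta_b=0$, and in~$f$ by
\[
(\pi-\theta_a)+(\pi-\theta_b)+2(\pi-\theta_e)=0.
\]
This is a flat isoradial immersion of a graph with a closed train-track.
\end{exm}

\begin{rem}
The argument of~\cite[Section~3.3]{BCdT} makes a closed loop simple by Reidemeister moves. The first move creates an angle defect, which is pushed away along the train-track. This works on a path, but on a closed loop the defect comes back. Indeed, this move changes the rotation number by~$\pm1$.

The original statement cannot be saved by reading ``closed loop'' as ``simple closed loop''. In Example~\ref{ex:eight}, attach~$e$ to~$w$ inside the digon instead. The only closed train-track still crosses itself. Flatness at~$v$ and~$u$ forces~$\theta_e=\theta_a+\theta_b=2\pi$, so the face containing~$e$ has total angle~$-2\pi$, and no flat immersion exists.
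\end{rem}

\section{Minimal immersions}\label{sec:min}

As in Section~\ref{sub:wedge} and in~\cite[Section~4]{BCdT}, the graph~$\Gs$ is now bipartite without unbounded faces. Its train-tracks are consistently oriented, and we use this orientation to compute~$\delta_e(\alpha)$.

\subsection{Definitions}

A \emph{minimal immersion} is a flat isoradial immersion~$(\alpha,\theta)$ with~$\theta\in(0,2\pi)^\Es$. It is determined by~$\alpha$, since~$\theta_e=\langle\delta_e(\alpha)\rangle$.

A cyclic sequence~$(\alpha_1,\dots,\alpha_n)$ in~$\RR/2\pi\ZZ$ is \emph{monotone} if it follows the cyclic order of the circle, that is, if it has real lifts~$x_1\le\dots\le x_n\le x_1+2\pi$. Thus it is monotone and non-constant exactly when
\begin{equation}\label{eq:mono}
\sum_{i\in\ZZ/n\ZZ}\langle\alpha_{i+1}-\alpha_i\rangle=2\pi.
\end{equation}
Given~$\alpha\in Z_\Gs$, the \emph{sequence} of a vertex or face lists the angles of the train-tracks carrying the sides of its region, in counterclockwise order. For a face, these sides turn alternately around black and white vertices, which splits the sequence into two alternating subsequences.

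\begin{defi}[{\cite[Section~4.1]{BCdT}}]\label{def:Y}
The set~$Y_\Gs$ consists of those~$\alpha\in Z_\Gs$ for which the sequence of each vertex is monotone, injective and non-constant, and both alternating subsequences of each face are monotone and non-constant.
\end{defi}

\subsection{Proof of Theorem~\ref{thm:1}}

\noindent\textbf{A minimal graph has a minimal immersion.}
Fix~$e\in\Es$ and~$\sigma\in\{0,1\}$, and choose distinct regions~$X_1,X_2,\dots$ with~$w_e(X_n)=\sigma$. As~$\Es$ is countable, a subsequence of~$(\theta^{X_n})$ converges pointwise in~$\{0,2\pi\}^\Es$. Each flatness equation involves finitely many edges, and by Lemma~\ref{lem:wedge} it fails for at most one~$n$. So the limit is flat, and its value at~$e$ is~$2\pi\sigma$.

Take one such limit for each pair~$(e,\sigma)$, list them as~$\theta^{(1)},\theta^{(2)},\dots$, and set
\[
\theta=\sum_{j\ge1}2^{-j}\,\theta^{(j)}.
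\]
This convex combination is flat. It lies in~$(0,2\pi)^\Es$, because both values~$0$ and~$2\pi$ occur at every edge. By Proposition~\ref{prop:psi} it comes from a potential~$\psi$, and by~\eqref{eq:lift} the pair~$(\alpha_\psi,\theta)$ is a minimal immersion.

\medskip
\noindent\textbf{A graph with a minimal immersion is minimal.}
Let~$(\alpha,\theta)$ be a minimal immersion. At a self-intersection~$e$ we would have~$\tr_1=\tr_2$, hence~$\theta_e\in2\pi\ZZ$, which is excluded.

Suppose that there is a parallel bigon, and choose one with the fewest arcs, say from~$x$ to~$y$. Its two segments are simple. They share no crossing other than~$x$ and~$y$, since stopping both at that crossing would give a shorter parallel bigon. They therefore form a simple cycle with exactly two turns, around the outgoing quadrant at~$x$ and the incoming quadrant at~$y$. Both quadrants are dual, so~\eqref{eq:GB} reads
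\[
\pm(\pi-\theta_x)\pm(\pi-\theta_y)=2\pi
\]
for some choice of the two signs. This is impossible, as each term has absolute value less than~$\pi$.

\medskip
\noindent\textbf{The space of minimal immersions.}
Let~$\alpha\in Z_\Gs$ and put~$\theta_e=\langle\delta_e(\alpha)\rangle$. We must show that~$\alpha\in Y_\Gs$ if and only if~$\theta$ is flat and nowhere zero. Let~$e$ be the corner between sides~$i$ and~$i+1$ of a region with sequence~$(\alpha_i)$. By~$(*)$,
\[
\theta_e=\langle\alpha_{i+1}-\alpha_i\rangle\quad\text{for a vertex},\qquad
\theta_e=\langle\alpha_i-\alpha_{i+1}\rangle\quad\text{for a face}.
\]
In view of~\eqref{eq:mono}, the condition of Definition~\ref{def:Y} at a vertex says exactly that the angles~$\theta_e$ around it are non-zero and add up to~$2\pi$.

Assume this at all vertices, which then have degree at least~$2$, and consider a face~$f$. The corners~$e,e'$ at the ends of side~$i$ of its region are two distinct edges with a common vertex, so~$0<\theta_e+\theta_{e'}\le2\pi$. It follows that
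\[
(\pi-\theta_e)+(\pi-\theta_{e'})=\langle\alpha_{i+1}-\alpha_{i-1}\rangle,
\]
because both sides lie in~$[0,2\pi)$ and they agree modulo~$2\pi$. Sum over the even~$i$, or over the odd~$i$. Either way, the left-hand sides add up to the total angle in~$f$. By~\eqref{eq:mono}, flatness at~$f$ is thus equivalent to the condition of Definition~\ref{def:Y} for either alternating subsequence, and hence for both.\qed

\begin{thebibliography}{99}

\bibitem{Bocklandt}
R.~Bocklandt, Consistency conditions for dimer models, \emph{Glasgow Math. J.} 54 (2012), 429--447.

\bibitem{BCdT}
C.~Boutillier, D.~Cimasoni and B.~de~Tili\`ere, Isoradial immersions, \emph{J. Graph Theory} 99 (2022), 715--757; arXiv:1912.10297.

\bibitem{BZ}
A.~Butti and A.~Zaffaroni, From toric geometry to quiver gauge theory: the equivalence of $a$-maximization and $Z$-minimization, arXiv:hep-th/0512240.

\bibitem{CKP}
\.{I}.~\c{C}anak\c{c}{\i}, A.~King and M.~Pressland, Perfect matching modules, dimer partition functions and cluster characters, arXiv:2106.15924.

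\bibitem{Duffin}
R.~J.~Duffin, Potential theory on a rhombic lattice, \emph{J. Combin. Theory} 5 (1968), 258--272.

\bibitem{Gulotta}
D.~R.~Gulotta, Properly ordered dimers, $R$-charges, and an efficient inverse algorithm, arXiv:0807.3012.

\bibitem{HHJ}
A.~Hanany, Y.-H.~He, V.~Jejjala, J.~Pasukonis, S.~Ramgoolam and D.~Rodriguez-Gomez, Invariants of toric Seiberg duality, arXiv:1107.4101.

\bibitem{Hopf}
H.~Hopf, \"Uber die Drehung der Tangenten und Sehnen ebener Kurven, \emph{Compositio Math.} 2 (1935), 50--62.

\bibitem{Kenyon}
R.~Kenyon, The Laplacian and Dirac operators on critical planar graphs, \emph{Invent. Math.} 150 (2002), 409--439.

\bibitem{KS}
R.~Kenyon and J.-M.~Schlenker, Rhombic embeddings of planar quad-graphs, \emph{Trans. Amer. Math. Soc.} 357 (2005), 3443--3458.

\bibitem{Mercat}
C.~Mercat, Discrete Riemann surfaces and the Ising model, \emph{Comm. Math. Phys.} 218 (2001), 177--216.

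\bibitem{MS}
G.~Muller and D.~E.~Speyer, The twist for positroid varieties, \emph{Proc. London Math. Soc.} 115 (2017), 1014--1071.

\bibitem{Seidel}
P.~Seidel, Graded Lagrangian submanifolds, \emph{Bull. Soc. Math. France} 128 (2000), 103--149.

\bibitem{Shank}
H.~Shank, The theory of left-right paths, in \emph{Combinatorial Mathematics III}, Lecture Notes in Math. 452, Springer, 1975, 42--54.

\end{thebibliography}

\end{document}
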